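\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{defi}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}
\newtheorem{prop}[teo]{Proposition}

\newcommand{\Z}{\mathsf{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\CP}{\mathcal{CP}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\conf}[2]{\langle\, #1 \mid #2 \,\rangle}
\newcommand{\vu}{\mathsf{u}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\vr}{\mathsf{r}}
\newcommand{\vt}{\mathsf{t}}
\newcommand{\vl}{\mathsf{l}}
\newcommand{\vb}{\mathsf{b}}
\newcommand{\vx}{\mathsf{x}}
\DeclareMathOperator{\tp}{tp}

\begin{document}

\title{Zero Objects and Flat Covers of Monoid Acts}
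\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every act over every monoid has a flat cover, which settles the flat cover conjecture for monoid acts. The flat precover we construct can be viewed as a zero object, in the non-pointed sense of Cappelletti and Montoli, in the dual of a topos of coloured acts. The same construction gives weakly flat, principally weakly flat and torsion free covers, and flat covers of centered acts. We also show that covers by acts satisfying Condition (P) always exist if and only if there is a proper class of weakly compact cardinals.
\end{abstract}


\maketitle

\section{Introduction}

Flat covers of modules were introduced in \cite{Enochs}, where it was conjectured that they always exist. Given a class $\X$ of objects of a category, an \emph{$\X$-precover} of an object $A$ is a morphism $\pi \colon F \to A$, with $F \in \X$, through which every morphism $X \to A$ with $X \in \X$ factors. It is an \emph{$\X$-cover} if, in addition, every endomorphism $j$ of $F$ with $\pi j = \pi$ is invertible. The conjecture was proved in \cite{BEE}, and its relation with weak factorization systems was clarified in \cite{Rosicky}.

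The basic non-additive version of the problem concerns acts over a monoid $S$. Here flatness splits into several notions \cite{KKM, Stenstrom}. An act is \emph{flat} if tensoring with it preserves monomorphisms, and \emph{strongly flat} if it is a directed colimit of finitely generated free acts. The acts satisfying the interpolation property called \emph{Condition (P)} lie between these two classes. Strongly flat covers need not exist, by an example of Kruml \cite{Kruml, BRnote}. In \cite{BR1} Bailey and Renshaw proved that flat covers exist when the indecomposable flat acts are bounded in size. This is the case over right cancellative monoids \cite{BR2}, but not in general \cite[Example 5.13]{BR1}. More recently, Cox \cite{Cox} obtained flat covers over those right reversible monoids whose flat acts are closed under stable Rees extensions, and over monoids in which, of any two elements, one is a right multiple of the other. The case of an arbitrary monoid is stated in \cite{Cox} as an open problem. For Condition (P) we know of no general answer in the literature.

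One of the proofs in \cite{BEE} divides a flat module by a large pure submodule of a kernel. Acts have no zero object, and the substitute used in \cite{Cox}, the Rees quotient, restricts the argument to right reversible monoids. A different way of doing without a zero object is developed by Cappelletti and Montoli in \cite{CM1, CM2}. They replace it with a posetal class of \emph{zero objects}, such that every object has a \emph{zero part} in the class. In the dual of a topos the zero objects are the subterminal objects, and the zero part of an object is its support. For the topos of acts, one of the examples of \cite{CM2}, there are only two zero objects, so that the zero part forgets almost everything. However, the zero objects of the dual of a Grothendieck topos always form a set, up to isomorphism. In these terms, our construction takes place in a larger topos, in which the zero part of a flat act retains enough information to be flat.

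We prove, in ZFC and with no hypothesis on $S$, that every $S$-act $A$ has a flat cover, of cardinality at most $(2|A|)^{|S|+\aleph_0}$ (Theorem \ref{main}). The result holds for flatness relative to an arbitrary class of monomorphisms. For Condition (P) the construction works in the presence of a weakly compact cardinal, and we show that this hypothesis is necessary: all acts over all monoids have such covers if and only if there is a proper class of weakly compact cardinals (Corollary \ref{global}).

From \cite{CM1, CM2} we take the notions of zero object and zero part; their theorems on torsion theories are not needed. The description of tensor products by skeletons is standard, and is used in \cite{BFG} to study the axiomatisability of flatness. In the toposes we consider, the zero part is the usual minimization of a Moore automaton \cite{Rutten}. The necessity of weakly compact cardinals is proved by an argument modelled on the study of initial segments fixed by automorphisms of models of set theory \cite{Enayat}. Equivalences between large cardinal axioms and properties of types appear, in another setting, in \cite{BU}.

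Section \ref{preliminaries} recalls the necessary facts on acts and on zero objects, and gives a criterion for a zero object to be a precover. Flat covers are constructed in Section \ref{flat}, and Condition (P) is treated in Section \ref{conditionP}. In Section \ref{examples} we apply the main theorem to other flatness properties and to centered acts, and we show that the bound on the size of the cover is attained.

\section{Preliminaries} \label{preliminaries}

Let $S$ be a monoid. Unless otherwise stated, acts are right $S$-acts, and the empty act is allowed. For a right act $X$ and a left act $B$, the set $X \otimes B$ is the quotient of $X \times B$ by the equivalence relation generated by the pairs $((xs,b),(x,sb))$. The tensor product preserves colimits in each variable.

A \emph{skeleton} is a sequence $\sigma=(s_1,t_1,\dots,s_n,t_n)$ of elements of $S$, with $n \geq 1$. We denote by $\Sigma$ the set of all skeletons. For $x,x'$ in a right act we write $x \, R_\sigma \, x'$ if there are $x_1,\dots,x_n$ such that
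\[ x = x_1s_1, \qquad x_kt_k = x_{k+1}s_{k+1} \quad (1 \leq k<n), \qquad x_nt_n = x'. \]
For $b,b'$ in a left act we write $b \, L_\sigma \, b'$ if there are $b_0=b, b_1,\dots,b_n=b'$ such that $s_kb_{k-1}=t_kb_k$ for $1 \leq k \leq n$. Morphisms of acts preserve these relations.

\begin{lem}[see \cite{KKM, BFG}] \label{tossing}
We have $x \otimes b = x' \otimes b'$ in $X \otimes B$ if and only if there is a skeleton $\sigma$ such that $x \, R_\sigma \, x'$ and $b \, L_\sigma \, b'$.
\end{lem}

\begin{proof}
If such a $\sigma$ exists, then
\[ x \otimes b = x_1 \otimes s_1b_0 = x_1 \otimes t_1b_1 = x_2 \otimes s_2b_1 = \dots = x_n \otimes t_nb_n = x' \otimes b'. \]
Conversely, the existence of $\sigma$ defines an equivalence relation on $X \times B$: use the skeleton $(1,1)$, and reverse and concatenate skeletons. The skeleton $(s,1)$ shows that this relation contains the pair $((xs,b),(x,sb))$.
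\end{proof}

\begin{defi}
Let $\K$ be a class of monomorphisms of left $S$-acts. An act $X$ is \emph{$\K$-flat} if $X \otimes i \colon X \otimes B \to X \otimes B'$ is injective for every $i \colon B \to B'$ in $\K$. It is \emph{flat} if this holds for the class of all monomorphisms.
\end{defi}

The act $S$ is $\K$-flat. The class of $\K$-flat acts is closed under coproducts, retracts and directed colimits, because the class of injective maps of sets is.

\begin{defi}
An act $X$ satisfies \emph{Condition (P)} if, whenever $xs=yt$ with $x,y \in X$ and $s,t \in S$, there are $z \in X$ and $u,v \in S$ such that $x=zu$, $y=zv$ and $us=vt$. We denote by $\CP$ the class of these acts.
\end{defi}

The class $\CP$ contains $S$ and is closed under directed colimits \cite[Section 2]{BR1}. So the following result applies both to $\CP$ and to the $\K$-flat acts.

\begin{teo}[\cite{BR1}, Theorem 4.11] \label{precover-cover}
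Let $\X$ be a class of $S$-acts closed under isomorphisms and directed colimits. If an act $A$ has an $\X$-precover, then it has an $\X$-cover.
\end{teo}

In \cite{BR1} acts are non-empty. This makes no difference here: the empty act is its own cover, and our precovers of a non-empty act will be non-empty. Note also that a cover is a retract of every precover, and so it is unique up to isomorphism.

We now turn to zero objects. Following \cite{CM1, CM2}, a \emph{class of zero objects} in a category is a full, posetal, monocoreflective subcategory whose coreflector $\Z$ sends monomorphisms to isomorphisms. The object $\Z(X)$ is the \emph{zero part} of $X$. If the category is the dual of a topos $\E$, the zero objects are the subterminal objects of $\E$, and $\Z(X)$ is the image in $\E$ of the morphism from $X$ to the terminal object. We will always draw arrows in $\E$, so that $\Z(X)$ is a quotient of $X$.

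\begin{defi}
Let $M$ be a monoid and $C$ a set. The category $\E(M,C)$ of \emph{coloured acts} has as objects the right $M$-acts $X$ equipped with a function $c_X \colon X \to C$, and as morphisms the equivariant maps that preserve colours.
\end{defi}

The set $C^M$ is a coloured act, with action $(fm)(n)=f(mn)$ and with colouring $f \mapsto f(1)$. It is terminal, the unique morphism $\tau_X \colon X \to C^M$ being given by
\[ \tau_X(x)(m)=c_X(xm). \]
Hence $\E(M,C)$ is the slice of the topos of $M$-acts over $C^M$. The zero objects of its dual are the subacts of $C^M$, and $\Z(X)=\tau_X(X)$. For any class $\T$ of coloured acts, even a proper one, we can form the zero object
\[ \Z_{\T} \coloneqq \bigcup_{X \in \T} \Z(X) \subseteq C^M. \]

Suppose now that $S$ is a submonoid of $M$ and that $C=A \times D$, where $A$ is an $S$-act and $D$ is a set. We write $c_X=(p_X,d_X)$, and we say that $X$ \emph{lies over $A$} if $p_X$ is a morphism of $S$-acts.

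\begin{prop} \label{criterion}
Let $\X$ be a class of $S$-acts, and let $\T$ be a class of objects of $\E(M,A \times D)$ lying over $A$. Assume that:
\begin{itemize}
\item[(a)] for every morphism of $S$-acts $f \colon X \to A$ with $X \in \X$, the act $X$ can be expanded to an object of $\T$ with $p_X=f$;
\item[(b)] the underlying $S$-act of $\Z_{\T}$ belongs to $\X$.
\end{itemize}
Then $p_{\Z_{\T}} \colon \Z_{\T} \to A$ is an $\X$-precover, and $|\Z_{\T}| \leq |A \times D|^{|M|}$.
\end{prop}

\begin{proof}
Write $p=p_{\Z_{\T}}$. Every element of $\Z_{\T}$ has the form $\tau_X(x)$ with $X \in \T$, and $p(\tau_X(x)s)=p_X(xs)=p_X(x)s=p(\tau_X(x))s$ for $s \in S$. So $p$ is a morphism of $S$-acts. Given $f$ as in (a), we have the commutative diagram of $S$-acts
\[\begin{tikzcd}
X \arrow[r, two heads, "\tau_X"] \arrow[dr, "f"'] & \Z(X) \arrow[r, hook] & \Z_{\T} \arrow[dl, "p"] \\
& A, &
\end{tikzcd}\]
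which is the required factorization.
\end{proof}

\section{Zero Parts and Flat Covers} \label{flat}

Throughout this section we fix a monoid $S$, an $S$-act $A$, and a class $\K$ of monomorphisms of left $S$-acts. Quotients of flat acts need not be flat. We will see that they become so once we record, for each element, the skeletons that can start from it, together with one possible endpoint for each of them.

Let $M$ be the free product of $S$ with the free monoid on a family of symbols $(w_\sigma)_{\sigma \in \Sigma}$. An $M$-act is then an $S$-act with an arbitrary family of self-maps $x \mapsto xw_\sigma$. We work in $\E \coloneqq \E(M, A \times \pow(\Sigma))$, so that $d_X(x)$ is a set of skeletons. Tensor products are always taken over $S$.

\begin{defi} \label{marked}
An object $X$ of $\E$ is \emph{marked} if the following conditions hold:
\begin{itemize}
\item[(a)] $X$ lies over $A$;
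\item[(b)] $x \, R_\sigma \, xw_\sigma$ for every $x \in X$ and every $\sigma \in d_X(x)$;
\item[(c)] if $i \colon B \to B'$ belongs to $\K$ and $x \otimes b'$ belongs to the image of $X \otimes i$, then there are $\sigma \in d_X(x)$ and $b \in B$ such that $b' \, L_\sigma \, i(b)$;
\item[(d)] the underlying $S$-act of $X$ is $\K$-flat.
\end{itemize}
\end{defi}

\begin{lem} \label{expansion}
Let $f \colon X \to A$ be a morphism of $S$-acts, with $X$ $\K$-flat. Then $X$ can be expanded to a marked object with $p_X=f$.
\end{lem}

\begin{proof}
Let $d_X(x)$ be the set of skeletons $\sigma$ such that $x \, R_\sigma \, x'$ for some $x' \in X$. For $\sigma \in d_X(x)$ choose such an $x'$ and call it $xw_\sigma$; for the other skeletons put $xw_\sigma=x$. Conditions (a), (b) and (d) hold by construction. If $x \otimes b' = x' \otimes i(b)$, Lemma \ref{tossing} gives a skeleton $\sigma$ with $x \, R_\sigma \, x'$ and $b' \, L_\sigma \, i(b)$. This proves (c).
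\end{proof}

The next proposition is the central step of the proof.

\begin{prop} \label{quotients}
Let $q \colon X \to Y$ be a surjective morphism in $\E$. If $X$ is marked, then so is $Y$. In particular, the zero part of a marked object is marked.
\end{prop}

\begin{proof}
Conditions (a) and (b) pass to $Y$, because $q$ is surjective and preserves the colours, the action of $M$ and the relations $R_\sigma$. Fix $i \colon B \to B'$ in $\K$, and consider the commutative square
\[\begin{tikzcd}
X \otimes B \arrow[r, tail, "X \otimes i"] \arrow[d, two heads, "q \otimes B"'] & X \otimes B' \arrow[d, two heads, "q \otimes B'"] \\
Y \otimes B \arrow[r, "Y \otimes i"'] & Y \otimes B'.
\end{tikzcd}\]
Let $I$ be the image of $X \otimes i$. Since $X \otimes i$ is injective, there is a well defined map
\[ r \colon I \to Y \otimes B, \qquad r(x \otimes i(b)) = q(x) \otimes b. \]
We claim that $I$ is a union of fibres of $q \otimes B'$, and that $r$ is constant on each of these fibres.

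The set $Y \otimes B'$ is the quotient of $X \times B'$ by the equivalence relation generated by the pairs $((xs,b'),(x,sb'))$ together with the pairs $((x,b'),(x',b'))$ such that $q(x)=q(x')$. Hence the kernel pair of $q \otimes B'$ is the equivalence relation generated by the symmetric set of pairs
\[ (x \otimes b', \; x' \otimes b'), \qquad q(x)=q(x'). \]
Take one of these pairs and suppose that $x \otimes b' \in I$. By (c) there are $\sigma \in d_X(x)$ and $b \in B$ with $b' \, L_\sigma \, i(b)$. As $q$ preserves colours, we also have $\sigma \in d_X(x')$. Condition (b) and Lemma \ref{tossing} give
\[ x \otimes b' = xw_\sigma \otimes i(b), \qquad x' \otimes b' = x'w_\sigma \otimes i(b). \]
Therefore $x' \otimes b' \in I$, and
\[ r(x \otimes b') = q(x)w_\sigma \otimes b = q(x')w_\sigma \otimes b = r(x' \otimes b'). \]
The claim follows by induction on the length of a chain of generating pairs.

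To prove (d) for $Y$, take $\xi, \xi' \in Y \otimes B$ with the same image in $Y \otimes B'$. Lift them to $X \otimes B$, and let $\zeta, \zeta' \in I$ be the images of the liftings. Then $\zeta$ and $\zeta'$ lie in the same fibre of $q \otimes B'$, and so $\xi=r(\zeta)=r(\zeta')=\xi'$.

To prove (c), suppose that $q(x) \otimes b'$ belongs to the image of $Y \otimes i$. Then the fibre of $q \otimes B'$ containing $x \otimes b'$ meets $I$, so that $x \otimes b' \in I$. Condition (c) for $X$ now provides $\sigma \in d_X(x)=d_Y(q(x))$ and $b \in B$ with $b' \, L_\sigma \, i(b)$.
\end{proof}

\begin{cor} \label{largest}
Let $\T$ be the class of marked objects. Then the zero object $\Z_{\T}$ is marked.
\end{cor}

\begin{proof}
Coproducts in $\E$ are disjoint unions, and they are preserved by tensor products. Hence a coproduct of marked objects is marked. For every element of the set $\Z_{\T}$, choose a marked object whose zero part contains it. The zero part of the coproduct of the chosen objects is $\Z_{\T}$, and Proposition \ref{quotients} applies.
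\end{proof}

\begin{teo} \label{main}
Let $S$ be any monoid, and let $\K$ be any class of monomorphisms of left $S$-acts. Every $S$-act $A$ has a $\K$-flat cover, of cardinality at most $(2|A|)^{|S|+\aleph_0}$. In particular, every act over every monoid has a flat cover.
\end{teo}

\begin{proof}
By Lemma \ref{expansion} and Corollary \ref{largest}, the class of marked objects satisfies the hypotheses of Proposition \ref{criterion}. So $\Z_{\T} \to A$ is a $\K$-flat precover, and Theorem \ref{precover-cover} gives a cover. Put $\mu=|S|+\aleph_0$. Both $\Sigma$ and $M$ have cardinality $\mu$, whence $|\Z_{\T}| \leq (|A| \cdot 2^\mu)^\mu=(2|A|)^\mu$. The cover, being a retract of $\Z_{\T}$, satisfies the same bound.
\end{proof}

\begin{oss}
By \cite[Theorem 3.5]{BRwfs}, the existence of flat covers for all $S$-acts is equivalent to the statement that the monomorphisms $X \to X \sqcup F$, with $F$ flat, form the left class of a weak factorization system. This statement therefore holds for every monoid. The left class is not cofibrantly generated when the indecomposable flat acts are unbounded in size \cite{Cox}.
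\end{oss}

\section{Condition (P) and Weakly Compact Cardinals} \label{conditionP}

In the previous section it was enough to choose witnesses depending on a single element. Condition (P) asks for a witness depending on two elements, and we will see that this changes the nature of the problem.

Recall that an uncountable cardinal $\kappa$ is \emph{weakly compact} if it is inaccessible and every tree of height $\kappa$, with levels of cardinality less than $\kappa$, has a cofinal branch. Such a cardinal has the following property \cite[Theorem 17.13]{Jech}: a set of at most $\kappa$ sentences of the infinitary logic $L_{\kappa\omega}$ has a model, provided that each of its subsets of cardinality less than $\kappa$ has one.

\begin{prop} \label{sufficient}
Let $A$ be an $S$-act. If there is a weakly compact cardinal $\kappa>|S|+|A|$, then $A$ has a $\CP$-cover.
\end{prop}

\begin{proof}
We may assume that $A$ is non-empty. Consider the language with a unary function symbol for each $s \in S$ and a unary predicate for each $a \in A$. An act $X$ with a morphism $f \colon X \to A$ is a structure for this language, the predicates being the fibres of $f$. Since $\kappa>|S|+|A|$, the structures obtained in this way from acts in $\CP$ are the models of a single sentence $\Psi$ of $L_{\kappa\omega}$. Let $\Phi$ be the set of formulas of $L_{\kappa\omega}$ with at most the free variable $\vx$. It has cardinality $\kappa$, because $\kappa$ is inaccessible.

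For an element $x$ of a model of $\Psi$, let $\tp(x) \subseteq \Phi$ be the set of formulas that it satisfies. Colouring $x$ by $(f(x),\tp(x))$, we regard the models of $\Psi$ as a class $\T$ of objects of $\E(S,A \times \pow(\Phi))$ lying over $A$. The set $\tp(x)$ determines $f(x)$ and all the sets $\tp(xs)$. So $\Z_{\T}$ can be identified with the set of all types $\tp(x)$ realized in models of $\Psi$, with the action
\[ ps=\{ \varphi \in \Phi \mid \varphi(\vx s) \in p \}, \]
and each $\tau_X$ is identified with $\tp$. By Proposition \ref{criterion} and Theorem \ref{precover-cover}, it suffices to show that $\Z_{\T}$ satisfies Condition (P).

Let $ps=qt$ in $\Z_{\T}$. Add two constants $c$ and $d$, and consider the set of $\kappa$ sentences
\[ \Gamma = \{\Psi\} \cup \{\varphi(c) \mid \varphi \in p\} \cup \{\varphi(d) \mid \varphi \in q\} \cup \{cs=dt\}. \]
If $q_0 \subseteq q$ has cardinality less than $\kappa$, then the formula
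\[ \exists \vv \, \Big( \vx=\vv t \wedge \bigwedge_{\varphi \in q_0} \varphi(\vv) \Big) \]
belongs to $qt$, hence to $ps$. So, if $x$ has type $p$ in a model of $\Psi$, that model contains an element $y$ satisfying $q_0$ and such that $xs=yt$. This shows that every subset of $\Gamma$ of cardinality less than $\kappa$ has a model, and therefore $\Gamma$ has a model. In it, $c$ and $d$ have types exactly $p$ and $q$, because $\Phi$ is closed under negation. Condition (P) in this model gives $z,u,v$ with $c=zu$, $d=zv$ and $us=vt$. Then $p=\tp(z)u$ and $q=\tp(z)v$, as required.
\end{proof}

For the converse we will recognize weakly compact cardinals through the following well-known form of the tree property. A \emph{list} on an ordinal $\kappa$ is a sequence $L=(L_\beta)_{\beta<\kappa}$ with $L_\beta \subseteq \beta$. A \emph{branch} of $L$ is a set $B \subseteq \kappa$ such that, for every $\alpha<\kappa$, there is $\beta$ with $\alpha \leq \beta<\kappa$ and $L_\beta \cap \alpha = B \cap \alpha$.

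\begin{lem} \label{lists}
Let $\kappa>\omega$ be a limit ordinal. If every list on $\kappa$ has a branch, then $\kappa$ is a weakly compact cardinal.
\end{lem}

\begin{proof}
Let $\mu<\kappa$. A function $[\mu,\kappa) \to \pow(\mu)$ extends to a list, and so it is constant on an unbounded set, with value $B \cap \mu$ for a branch $B$. If there were a cofinal map $g \colon \mu \to \kappa$, the function sending $\beta$ to the singleton of the least $j$ with $\beta<g(j)$ would have bounded fibres. So $\kappa$ is a regular cardinal. If $2^\mu \geq \kappa$, there would be an injective function $[\mu,\kappa) \to \pow(\mu)$. So $\kappa$ is inaccessible.

Now take a tree of height $\kappa$ with levels of cardinality less than $\kappa$; we may assume that its underlying set is $\kappa$. For each $\beta<\kappa$, let $P_\beta$ be the set of predecessors of some node of level $\beta$. Let $B$ be a branch of the list $(P_\beta \cap \beta)_{\beta<\kappa}$. Given $\gamma<\kappa$, choose $\alpha$ with $\gamma<\alpha<\kappa$ that contains all the nodes of level at most $\gamma$. Then $B \cap \alpha=P_\beta \cap \alpha$ for some $\beta \geq \alpha$. Hence the nodes of $B$ of level at most $\gamma$ form a chain meeting each of these levels. So $B$ is a cofinal branch of the tree.
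\end{proof}

Let us now fix an infinite cardinal $\delta$ and construct a monoid and an act. Consider the first-order structures
\[ \fM=(V_\theta, \in, \prec, (\xi)_{\xi \leq \delta}), \]
where $\theta>\delta$ is a limit ordinal, $\prec$ is a well-ordering of $V_\theta$, and each ordinal $\xi \leq \delta$ is named by a constant $\dot\xi$. There are at most $2^\delta$ complete theories in this language. So we can fix one of them, $T$, which holds in structures of this form with arbitrarily large $\theta$. We call these structures the \emph{full models} of $T$.

Let $S_\delta$ be the set of unary functions definable without parameters in $T$, two definitions being identified when $T$ proves them equivalent. It is a monoid under $st \coloneqq t \circ s$, and every full model is a right $S_\delta$-act under $bs \coloneqq s(b)$. Let $A_\delta$ be the set of complete first-order types $\tp(b)$, in the variable $\vx$ and without parameters, of the elements $b$ of full models. It is an $S_\delta$-act under $ps \coloneqq \{ \varphi \mid \varphi(s(\vx)) \in p\}$, and $\tp \colon \fM \to A_\delta$ is a morphism for every full model $\fM$. We have $|S_\delta| \leq \delta$ and $|A_\delta| \leq 2^\delta$.

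\begin{lem} \label{modelsP}
Every full model, seen as an $S_\delta$-act, satisfies Condition (P).
\end{lem}

\begin{proof}
Suppose that $s(a)=t(b)$. The set $R$ of ordered pairs $(a',b')$ with $s(a')=t(b')$ is non-empty and definable without parameters. Let $\rho$ be the function that fixes the elements of $R$ and sends everything else to the $\prec$-least element of $R$. Let $u$ and $v$ be the two coordinates of $\rho$. Then $u,v \in S_\delta$ and $us=vt$, and the pair $z=(a,b)$ satisfies $zu=a$ and $zv=b$.
\end{proof}

Assume, until the end of the proof of Proposition \ref{necessary}, that $A_\delta$ has a $\CP$-precover $\pi \colon F \to A_\delta$. Put $\lambda=|F|+\delta$, and fix a full model $\fM$ with $\theta>\lambda^+$. By Lemma \ref{modelsP} there is a morphism $h$ making the following triangle commute:
\[\begin{tikzcd}
\fM \arrow[rr, "h"] \arrow[dr, "\tp"'] & & F \arrow[dl, "\pi"] \\
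& A_\delta. &
\end{tikzcd}\]
By Condition (P), lying in a common cyclic subact is an equivalence relation on $F$. Its classes are subacts satisfying Condition (P). The image of $h$ is contained in one class, since any two elements of $\fM$ lie in the subact generated by their ordered pair. From now on we use only the above triangle and Condition (P). So we may replace $F$ by this class, and assume that any two elements of $F$ lie in a cyclic subact.

We think of the elements of $F$ as orbits of elements of a hypothetical extension of $\fM$. The following definition describes the relations that can hold between such elements.

\begin{defi}
A \emph{configuration} is an expression $\conf{\vv_1 : y_1, \dots, \vv_n : y_n}{\varphi}$, where $n \geq 1$, the $\vv_k$ are distinct variables, the $y_k$ are elements of $F$, not necessarily distinct, and $\varphi$ is a first-order formula with free variables among the $\vv_k$. It is \emph{realized} if there are $w \in F$ and $s_1,\dots,s_n \in S_\delta$ such that
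\[ ws_k=y_k \text{ for all } k, \qquad \varphi(s_1(\vx),\dots,s_n(\vx)) \in \pi(w). \]
\end{defi}

\begin{lem} \label{rules}
The following statements hold:
\begin{itemize}
\item[(a)] If $\fM \models \varphi(b_1,\dots,b_n)$, then $\conf{\vv_1 : h(b_1), \dots, \vv_n : h(b_n)}{\varphi}$ is realized.
\item[(b)] The formula $\varphi$ of a realized configuration is consistent with $T$. The configuration remains realized if we replace $\varphi$ by one of its consequences modulo $T$, or by $\varphi \wedge \psi(\vv_k)$ with $\psi \in \pi(y_k)$, or if we delete an entry whose variable is not free in $\varphi$. If $\varphi=\varphi_1 \vee \varphi_2$, it remains realized with one of $\varphi_1,\varphi_2$ in place of $\varphi$. If $\varphi=\exists \vv \, \psi$, with $\vv$ a new variable, it remains realized with $\psi$ in place of $\varphi$ and with a new entry $\vv : y$, for a suitable $y \in F$.
\item[(c)] Suppose that two realized configurations have exactly one variable in common, and assign the same element to it. Then they can be \emph{glued} along this variable: the union of their entries, with the conjunction of their formulas, is a realized configuration.
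\item[(d)] A realized configuration remains realized if we add an entry $\vv : y$, where $\vv$ is a new variable and $y \in F$ is arbitrary.
\end{itemize}
\end{lem}

\begin{proof}
For (a), take as $w$ the image under $h$ of the tuple $(b_1,\dots,b_n)$, and as $s_k$ the projections. In (b) we keep the same $w$, and use that $\pi(w)$ is a complete type containing $T$, with $\pi(w)s_k=\pi(y_k)$. For the last assertion of (b), take $y=ws$, where $s(\vx)$ is the $\prec$-least $\vv$ satisfying $\psi(s_1(\vx),\dots,s_n(\vx),\vv)$ if there is one, and is $\emptyset$ otherwise.

For (c), let the two configurations be realized by $(w;s,s_1,\dots,s_n)$ and by $(w';t,t_1,\dots,t_m)$, where $s$ and $t$ correspond to the common variable. Since $ws=w't$, Condition (P) gives $w'' \in F$ and $u,v \in S_\delta$ with $w=w''u$, $w'=w''v$ and $us=vt$. As $\pi$ is equivariant, the glued configuration is realized by
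\[ (w''; us, us_1,\dots,us_n, vt_1,\dots,vt_m). \]
For (d), glue with $\conf{\vv_1 : y_1, \vv : y}{\vv=\vv}$, which is realized because $y_1$ and $y$ lie in a cyclic subact.
\end{proof}

We will use part (b) of this lemma without further mention.

\begin{defi}
For $y \in F$ and $b \in V_\theta$, we write $y \approx b$ if $\conf{\vu : y, \vv : h(b)}{\vu \neq \vv}$ is not realized. An ordinal $\alpha<\theta$ is \emph{standard} if, whenever $\conf{\vu : y, \vv : h(\alpha)}{\vu \in \vv}$ is realized, we have $y \approx \beta$ for some $\beta<\alpha$.
\end{defi}

\begin{lem} \label{approx}
The following statements hold:
\begin{itemize}
\item[(a)] If $y \approx b$, a realized configuration remains realized when an entry $\vu : y$ is replaced by $\vu : h(b)$.
\item[(b)] If $h(b) \approx b'$, then $b=b'$.
\item[(c)] If $\alpha$ is standard, then $h(\beta) \approx \beta$ for all $\beta<\alpha$, and $h$ is injective on $\alpha$.
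\end{itemize}
\end{lem}

\begin{proof}
For (a), add an entry $\vv : h(b)$. The formula $\varphi(\vu)$ of the configuration implies $(\vu \neq \vv) \vee \varphi(\vv)$. The first disjunct cannot be realized, so the second one is, and we can delete $\vu$. Statement (b) follows from Lemma \ref{rules}(a). For (c), the configuration $\conf{\vu : h(\beta), \vv : h(\alpha)}{\vu \in \vv}$ is realized. So $h(\beta) \approx \beta'$ for some $\beta'$, and $\beta'=\beta$ by (b). If $h(\gamma)=h(\beta)$, then $h(\gamma) \approx \beta$, and $\gamma=\beta$ by (b) again.
\end{proof}

\begin{lem} \label{successor}
Every ordinal $\xi \leq \delta$ is standard. If $\alpha$ is standard, then so is $\alpha+1$.
\end{lem}

\begin{proof}
Let $\xi \leq \delta$, and suppose that $\conf{\vu : y, \vv : h(\xi)}{\vu \in \vv}$ is realized. The type $\pi(h(\xi))$ contains $\vx=\dot\xi$, and so $\pi(y)$ contains $\vx \in \dot\xi$. Since $\pi(y)$ is the type of an element of a full model, it contains $\vx=\dot\eta$ for some $\eta<\xi$. The same formula belongs to $\pi(h(\eta))$, and therefore $y \approx \eta$.

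Now let $\alpha$ be standard. We first show that $h(\alpha) \approx \alpha$. Otherwise the configuration $\conf{\vu : h(\alpha), \vv : h(\alpha)}{\vu \neq \vv}$ is realized. The type $\pi(h(\alpha))$ says that $\vx$ is an ordinal, and $T$ says that any two ordinals are comparable. So, by symmetry, $\conf{\vu : h(\alpha), \vv : h(\alpha)}{\vu \in \vv}$ is realized. Then $h(\alpha) \approx \beta$ for some $\beta<\alpha$, contradicting Lemma \ref{approx}(b).

Suppose that $\conf{\vu : y, \vv : h(\alpha+1)}{\vu \in \vv}$ is realized. Gluing it along $\vv$ with $\conf{\vv : h(\alpha+1), \vr : h(\alpha)}{\vv=\vr \cup \{\vr\}}$, we find that one of
\[ \conf{\vu : y, \vr : h(\alpha)}{\vu \in \vr}, \qquad \conf{\vu : y, \vr : h(\alpha)}{\vu=\vr} \]
is realized. In the first case $y \approx \beta$ for some $\beta<\alpha$. In the second case $y \approx \alpha$. Indeed, otherwise we could glue along $\vu$ with $\conf{\vu : y, \vr' : h(\alpha)}{\vu \neq \vr'}$ and realize $\conf{\vr : h(\alpha), \vr' : h(\alpha)}{\vr \neq \vr'}$, whereas $h(\alpha) \approx \alpha$.
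\end{proof}

To each $y \in F$ we associate the set of ordinals
\[ e(y) \coloneqq \{ \beta<\theta \mid \conf{\vu : y, \vt : h(\beta)}{\vt \in \vu} \text{ is realized} \}. \]

\begin{lem} \label{traces}
Let $\alpha$ be a standard ordinal.
\begin{itemize}
\item[(a)] For every $B \in V_\theta$ we have $e(h(B)) \cap \alpha=B \cap \alpha$.
\item[(b)] If $e(y) \cap \alpha=e(z) \cap \alpha$, then $\conf{\vu : y, \vv : z, \vr : h(\alpha)}{\vu \cap \vr \neq \vv \cap \vr}$ is not realized.
\end{itemize}
\end{lem}

\begin{proof}
We first observe that, for $\beta<\alpha$ and $y \in F$,
\begin{equation} \label{negative}
\text{if } \conf{\vu : y, \vt : h(\beta)}{\vt \notin \vu} \text{ is realized, then } \beta \notin e(y).
\end{equation}
Otherwise, gluing along $\vu$ with $\conf{\vu : y, \vt' : h(\beta)}{\vt' \in \vu}$ would realize the configuration $\conf{\vt : h(\beta), \vt' : h(\beta)}{\vt \neq \vt'}$, against Lemma \ref{approx}(c). Statement (a) follows from \eqref{negative} and Lemma \ref{rules}(a).

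Suppose that the configuration in (b) is realized. Up to exchanging $y$ and $z$, there is $x \in F$ such that
\[ \conf{\vu : y, \vv : z, \vr : h(\alpha), \vt : x}{\vt \in \vr \wedge \vt \in \vu \wedge \vt \notin \vv} \]
is realized. Since $\alpha$ is standard, $x \approx \beta$ for some $\beta<\alpha$. By Lemma \ref{approx}(a) we can replace the entry $\vt : x$ by $\vt : h(\beta)$. This gives $\beta \in e(y)$ and, by \eqref{negative}, $\beta \notin e(z)$, a contradiction.
\end{proof}

\begin{prop} \label{necessary}
If the $S_\delta$-act $A_\delta$ has a $\CP$-precover, then there is a weakly compact cardinal greater than $\delta$.
\end{prop}

\begin{proof}
The map $h$ is not injective on $\lambda^+$, so $\lambda^+$ is not standard by Lemma \ref{approx}(c). Let $\kappa$ be the least ordinal which is not standard. By Lemma \ref{successor}, it is a limit ordinal greater than $\delta$. Choose $y \in F$ such that $\conf{\vu : y, \vv : h(\kappa)}{\vu \in \vv}$ is realized, but $y \approx \beta$ holds for no $\beta<\kappa$. As all smaller ordinals are standard,
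\begin{equation} \label{large}
\conf{\vu : y, \vr : h(\alpha)}{\vu \in \vr} \text{ is not realized for any } \alpha<\kappa.
\end{equation}

By Lemma \ref{lists}, it remains to find a branch for an arbitrary list $L$ on $\kappa$. Note that $L$ and all subsets of $\kappa$ belong to $V_\theta$. Glue $\conf{\vu : y, \vv : h(\kappa)}{\vu \in \vv}$ along $\vv$ with
\[ \conf{\vv : h(\kappa), \vl : h(L)}{\vl \text{ is a function with domain } \vv}. \]
Taking a witness for the value of $\vl$ at $\vu$, we obtain $z \in F$ such that
\begin{equation} \label{value}
\conf{\vu : y, \vl : h(L), \vt : z}{(\vu,\vt) \in \vl}
\end{equation}
is realized. We claim that $B \coloneqq e(z) \cap \kappa$ is a branch of $L$.

If not, there is $\alpha<\kappa$ such that $L_\beta \cap \alpha \neq B \cap \alpha$ whenever $\alpha \leq \beta<\kappa$. By Lemma \ref{rules}(a), the configuration
\[ \conf{\vl : h(L), \vr : h(\alpha), \vb : h(B)}{\forall \vu \, \forall \vt \, \big( (\vu,\vt) \in \vl \rightarrow (\vu \in \vr \vee \vt \cap \vr \neq \vb \cap \vr) \big)} \]
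is then realized. Gluing it with \eqref{value} along $\vl$, we see that one of
\[ \conf{\vu : y, \vr : h(\alpha)}{\vu \in \vr}, \qquad \conf{\vt : z, \vb : h(B), \vr : h(\alpha)}{\vt \cap \vr \neq \vb \cap \vr} \]
is realized. The first is excluded by \eqref{large}. The second is excluded by Lemma \ref{traces}, since $\alpha$ is standard and $e(z) \cap \alpha=B \cap \alpha=e(h(B)) \cap \alpha$. This proves the claim.
\end{proof}

Putting the two directions together, we obtain:

\begin{teo} \label{equivalence}
For an infinite cardinal $\delta$, the following conditions are equivalent:
\begin{itemize}
\item[(a)] there is a weakly compact cardinal greater than $\delta$;
\item[(b)] every act of cardinality at most $2^\delta$, over a monoid of cardinality at most $\delta$, has a $\CP$-cover;
\item[(c)] the $S_\delta$-act $A_\delta$ has a $\CP$-precover.
\end{itemize}
\end{teo}

\begin{proof}
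A weakly compact cardinal greater than $\delta$ is greater than $2^\delta$, so (a) implies (b) by Proposition \ref{sufficient}. Condition (b) implies (c) because $|S_\delta| \leq \delta$ and $|A_\delta| \leq 2^\delta$. Finally, (c) implies (a) by Proposition \ref{necessary}.
\end{proof}

\begin{cor} \label{global}
Every act over every monoid has a $\CP$-cover if and only if there is a proper class of weakly compact cardinals.
\end{cor}

In particular, if ZFC is consistent, it does not prove the existence of $\CP$-covers, even over countable monoids. Nor does it refute their existence, unless a proper class of weakly compact cardinals is inconsistent with it.

\section{Examples} \label{examples}

We conclude with some instances of Theorem \ref{main} and of its proof.

\subsection{Weaker forms of flatness}
An act is \emph{weakly flat} if it is $\K$-flat for the class $\K$ of inclusions of left ideals in $S$, and \emph{principally weakly flat} if the same holds for principal left ideals. It is \emph{torsion free} if $xc=yc$ implies $x=y$ for every right cancellable $c \in S$. This is $\K$-flatness for the class of monomorphisms $S \to S$, $s \mapsto sc$, with $c$ right cancellable. So Theorem \ref{main} gives:

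\begin{cor}
Every act over every monoid has a weakly flat cover, a principally weakly flat cover and a torsion free cover.
\end{cor}

Torsion free covers over right cancellative monoids were obtained in \cite{BR2}.

\subsection{Centered acts}
Suppose that $S$ has a left zero $z$, that is, $zs=z$ for all $s \in S$. An act is \emph{centered} if it has exactly one fixed point, which we denote by $o$. Flat covers in the category of centered acts are constructed in \cite{Cox} under the assumption that flat acts are closed under stable Rees extensions. This assumption can be removed.

\begin{prop}
Let $S$ be a monoid with a left zero, and let $\K$ be a class of monomorphisms of left $S$-acts. Every centered act $A$ has a cover with respect to the class of centered $\K$-flat acts.
\end{prop}

\begin{proof}
The fixed points of an act are the elements of the form $xz$. So a non-empty act is centered if and only if it satisfies the identity $xz=yz$, and centered acts are closed under quotients and directed colimits. By Theorem \ref{precover-cover}, it suffices to find a precover.

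Let $(X_k)$ be the family of all subacts of the terminal object of $\E$, as defined in Section \ref{flat}, that are marked and whose underlying $S$-act is centered. By Lemma \ref{expansion} and Proposition \ref{quotients}, every morphism from a centered $\K$-flat act to $A$ factors through some $X_k \to A$. The family is non-empty, since the one-element act $zS$ is a retract of $S$, and hence $\K$-flat. Let $W$ be obtained from the disjoint union of the $X_k$ by identifying their fixed points. It is centered, and the morphisms $X_k \to A$ induce a morphism $W \to A$. It remains to check that $W$ is $\K$-flat.

Let $i \colon B \to B'$ be in $\K$. Suppose that $x \otimes b$ and $y \otimes b'$, with $x \in X_k$, $y \in X_l$ and $b,b' \in B$, have the same image in $W \otimes B'$. Apply the retraction $W \to X_k$ that sends the other summands to $o$, and use that $X_k$ is $\K$-flat. If $k=l$, we get $x \otimes b=y \otimes b'$. If $k \neq l$, we get $x \otimes b=o \otimes b'$ in $X_k \otimes B$. In this case the retraction onto $X_l$ gives $o \otimes b=y \otimes b'$ in $X_l \otimes B$, and the retraction onto $\{o\}$, which is $\K$-flat, gives $o \otimes b=o \otimes b'$. So $x \otimes b=y \otimes b'$ in $W \otimes B$ in both cases.
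\end{proof}

\subsection{The free monoid on two generators}
For a countable monoid, Theorem \ref{main} bounds the size of the flat cover of the one-element act by $2^{\aleph_0}$. This bound cannot be lowered.

\begin{prop}
Let $S$ be the free monoid on $\{a,b\}$. The flat cover $F$ of the one-element act has cardinality $2^{\aleph_0}$.
\end{prop}

\begin{proof}
Since $F$ is torsion free, the maps $x \mapsto xa$ and $x \mapsto xb$ are injective on $F$. Their images are disjoint, because $Sa \cap Sb=\emptyset$ and the map
\[ (F \otimes Sa) \sqcup (F \otimes Sb) \cong F \otimes (Sa \cup Sb) \to F \otimes S \cong F \]
is injective. For a sequence $\varepsilon=(\varepsilon_n)_{n \in \mathbb{N}}$ in $\{a,b\}$, let $X_\varepsilon$ be the colimit of the chain $S \to S \to \cdots$ whose $n$th arrow is left multiplication by $\varepsilon_n$. This act is flat, so it admits a morphism to $F$. Hence $F$ contains elements $x^\varepsilon_n$ with $x^\varepsilon_n=x^\varepsilon_{n+1}\varepsilon_n$ for all $n$. If $x^\varepsilon_n=x^{\varepsilon'}_n$, the two properties above give $\varepsilon_n=\varepsilon'_n$ and $x^\varepsilon_{n+1}=x^{\varepsilon'}_{n+1}$. By induction, the map $\varepsilon \mapsto x^\varepsilon_0$ is injective.
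\end{proof}

\end{document}
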